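\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\Leb}{\mathrm{Leb}}
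\newcommand{\hmu}{\widehat{\mu}}
\newcommand{\one}{\mathbf 1}

\title{\sc Large Fourier Coefficients of Positive Entropy Measures on Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing
\maketitle

\begin{abstract}
Lindenstrauss, Meiri and Peres sought conditions on a sequence of integers $(c_n)$ under which the dilates $c_n\mu$ of every ergodic $\times b$-invariant measure of positive entropy equidistribute on average. We give a necessary and sufficient condition, in terms of runs of base $b$ digits. It comes from an inverse theorem for toral endomorphisms in any dimension: under a natural entropy hypothesis, each frequency carrying a large Fourier coefficient is a bounded sum of points from finitely many rational orbits. We also show that multiplying a typical point of such a measure on the circle by a fixed irrational number makes it normal to base $b$.
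\end{abstract}

\section{Introduction}

Let $b\geq 2$ be an integer and let $\mu$ be a Borel probability measure on $\T=\R/\Z$ which is invariant under $x\mapsto bx$. Write $c\mu$ for the image of $\mu$ under multiplication by an integer $c$. Given a sequence of integers $(c_n)_{n\in\N}$, one calls $\mu$ \emph{$(c_n)$-generic} if
\[
\frac1N\sum_{n=1}^{N}c_n\mu\longrightarrow\Leb
\]
in the weak-$*$ topology, where $\Leb$ is Lebesgue measure. Since $\widehat{c\mu}(k)=\hmu(kc)$, this is a question about where the Fourier coefficients of $\mu$ can be large. The identity $\hmu(bn)=\hmu(n)$ prevents them from tending to zero unless $\mu=\Leb$.

Suppose that $\mu$ is ergodic and has positive entropy. Johnson and Rudolph \cite{JR} proved that $\mu$ is $(q^n)$-generic when $q$ and $b$ are multiplicatively independent. Host \cite{Host95} obtained a pointwise version for coprime $q$ and $b$, and Hochman and Shmerkin \cite{HS} removed the coprimality; see also \cite{HochmanHost}. Meiri \cite{Meiri} extended Host's method to other sequences that are well spread modulo powers of $b$. The problem of finding conditions on a general sequence that guarantee genericity was the motivation for the work of Lindenstrauss, Meiri and Peres \cite{LMP}. They showed that it suffices for the $b$-adic collision exponent
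\[
\limsup_{N\to\infty}\frac{\log\#\{(m,n): m,n\leq b^N,\ c_m\equiv c_n \bmod b^N\}}{N\log b}
\]
to be less than $2$. On higher-dimensional tori there are results for the powers of a second matrix, under arithmetic or diagonality assumptions, due to Meiri and Peres \cite{MP}, Host \cite{Host00} and Algom \cite{Algom}. Badea and Grivaux \cite{BG} survey this literature and show what can go wrong without entropy.

All of these results give sufficient conditions. To our knowledge, the frequencies at which $\hmu$ can be large have been determined only for special measures. The model result is that of Blum and Epstein \cite{BE}: for a biased Bernoulli measure in base $2$, $\hmu(n)$ is small exactly when the binary expansion of $n$ has many runs. In this paper we obtain a description of this kind from positive entropy alone, and we do so for toral endomorphisms in every dimension.

On the circle the answer is as follows. Let $R_b(n)$ be the number of maximal runs of equal digits in the base $b$ expansion of $|n|$, with $R_b(0)=0$.

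\begin{theorem}\label{circle}
Let $\mathcal M_b$ be the set of ergodic $\times b$-invariant probability measures on $\T$ with positive entropy, and let $(c_n)_{n\in\N}$ be any sequence of integers.
\begin{enumerate}[(i)]
\item For every $\mu\in\mathcal M_b$ and $\eta>0$ there are $k,r\in\N$ such that $|\hmu(n)|\geq\eta$ implies $R_b(kn)\leq r$.
\item Every $\mu\in\mathcal M_b$ is $(c_n)$-generic if and only if, for all $k,r\in\N$, the set $\{n:R_b(kc_n)\leq r\}$ has density zero.
\item We have $c_n\mu\to\Leb$ for every $\mu\in\mathcal M_b$ if and only if $R_b(kc_n)\to\infty$ for every $k\in\N$.
\end{enumerate}
\end{theorem}

Part (ii) replaces the criterion of \cite{LMP} by an exact one. By part (i), only $O((\log N)^r)$ integers $|n|\leq N$ satisfy $|\hmu(n)|\geq\eta$. Thus every $\mu\in\mathcal M_b$ is generic for \emph{every} sequence of distinct integers with $\log|c_n|=n^{o(1)}$, whatever its arithmetic. An example with collision exponent $2$ is
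\[
c_n=b^{2m}+nb^{m}+1,\qquad m=\lfloor(\log n)^2\rfloor .
\]

The main step of the proof resembles an argument of Allen, Jordan and Ward \cite{AJW}, who found the dimension of rectangular shrinking target sets on self-similar carpets. They leave one block of digits free, let the target constrain a following block of proportional length, and count the remaining choices along a slice of the carpet. We make a count of the same kind, with entropy in place of cardinality. It produces many points on one slice that hit the same exponentially thin rectangle, and their differences force an algebraic relation. No theorem from \cite{AJW} is used. Our debts are recorded in \S\ref{outline}.

After fixing the setting, we state the results in \S\ref{statements}, first for hyperbolic matrices (Theorem~\ref{special}) and then in general (Theorem~\ref{main}), together with two applications. Theorem~\ref{main} is proved in \S\ref{prelims} and \S\ref{proof}, and the other results are deduced in \S\ref{deductions}. In \S\ref{remarks} we give examples concerning the hypotheses.

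\subsection{Our setting}

Fix a $d\times d$ integer matrix $A$ with $\det A\neq0$, acting on $\T^d=\R^d/\Z^d$. Points are columns and frequencies are rows. We write $e(s)=\exp(2\pi i s)$ and
\[
\hmu(\xi)=\int e(\xi x)\,d\mu(x),\qquad \xi\in\Z^d .
\]
If $B$ is an integer matrix then the image measure $B\mu$ satisfies $\widehat{B\mu}(\xi)=\hmu(\xi B)$.

\begin{definition}
An ergodic $A$-invariant probability measure $\mu$ on $\T^d$ is \emph{non-degenerate} if the following holds for every $p\in\N$, every ergodic component $\nu$ of $\mu$ under $A^p$, and every $\xi\in\Z^d\setminus\{0\}$: when $x$ has law $\nu$, the stationary $\T$-valued process $(\xi A^{pn}x)_{n\geq0}$ has positive entropy.
\end{definition}

There are two main examples.
\begin{itemize}
\item Suppose that $A$ is \emph{totally irreducible}, meaning that each power $A^p$, $p\in\N$, has irreducible characteristic polynomial over $\Q$. Then $x\mapsto(\xi A^{pn}x)_{0\leq n<d}$ is finite-to-one, so the process has entropy $p\,h_\mu(A)$. Thus non-degeneracy is the same as positive entropy. This covers $d=1$ and all hyperbolic automorphisms of $\T^2$.
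\item Suppose that $A=bI$. Then $\mu$ is non-degenerate exactly when its image under each non-zero map $x\mapsto\xi x$ has positive entropy. This covers the natural measure on any carpet of \cite{AJW} that is not contained in a line.
\end{itemize}

\begin{definition}
A set $\Xi\subset\Z^d$ is \emph{sparse} if there are a finite set $V\subset\Q^d$ and $r\in\N$ such that every $\xi\in\Xi$ can be written as
\begin{equation}\label{sparse}
\xi=v_1A^{j_1}+\dots+v_sA^{j_s},\qquad 0\leq s\leq r,\quad v_i\in V,\quad j_i\in\Z .
\end{equation}
\end{definition}

\section{Statements of results}\label{statements}

\subsection{A special case}

We call $A$ \emph{hyperbolic} if it has no eigenvalue of modulus $1$. This includes all expanding matrices.

\begin{theorem}\label{special}
Let $A$ be hyperbolic and let $(B_n)_{n\in\N}$ be any sequence of $d\times d$ integer matrices. In the conditions below, $\xi$ ranges over $\Z^d\setminus\{0\}$ and $\Xi$ over the sparse sets.
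\begin{enumerate}[(i)]
\item We have $B_n\mu\to\Leb$ for all non-degenerate $\mu$ if and only if every set $\{n:\xi B_n\in\Xi\}$ is finite.
\item We have $\frac1N\sum_{n\leq N}B_n\mu\to\Leb$ for all non-degenerate $\mu$ if and only if every set $\{n:\xi B_n\in\Xi\}$ has density zero.
\item We have $\frac1N\sum_{n\leq N}f(B_nx)\to\int f\,d\Leb$ in $L^2(\mu)$ for all continuous $f$ and all non-degenerate $\mu$ if and only if, for all $\xi$ and $\Xi$,
\[
\#\{(m,n):m,n\leq N,\ \xi(B_n-B_m)\in\Xi\}=o(N^2).
\]
\end{enumerate}
The three ``if'' statements hold without hyperbolicity.
\end{theorem}

\begin{remark}\label{runs}
For $d=1$ and $A=b$, a set is sparse if and only if it lies in $\{n:R_b(kn)\leq r\}$ for some $k,r\in\N$. Indeed, a run of the digit $a$ contributes $\frac{a}{b-1}(b^j-b^i)$ to an expansion, so these sets are sparse. Conversely, let $n$ be as in \eqref{sparse} and let $kV\subset\Z$. For large $j$, the integer $b^j|kn|$ is reached from $0$ by first adding and then subtracting boundedly many powers of $b$. Each operation alters one digit and may replace an adjacent constant block by another constant block. It therefore creates boundedly many runs.

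Hence parts (ii) and (iii) of Theorem~\ref{circle} follow from Theorem~\ref{special}, and part (i) follows from Theorem~\ref{main} below.
\end{remark}

\subsection{The general result}

\begin{theorem}\label{main}
Let $A$ be any non-singular integer matrix and let $\mu$ be non-degenerate. Then for every $\eta>0$ the set
\[
\{\xi\in\Z^d:|\hmu(\xi)|\geq\eta\}
\]
is sparse.
\end{theorem}

No mixing or regularity is assumed of $\mu$, and $A$ may have Jordan blocks or eigenvalues on the unit circle. For hyperbolic $A$ the conclusion is best possible: by Proposition~\ref{converse}, every sparse set lies in a set of this form.

\subsection{Two applications}

The first application concerns the powers of a second matrix. It involves no averaging over $n$ and no coprimality of determinants, and in case (a) the matrices need not commute.

\begin{theorem}\label{powers}
Let $\mu$ be non-degenerate and let $B$ be a non-singular $d\times d$ integer matrix. Assume one of the following, where $(m,n)$ ranges over $\Z^2\setminus\{(0,0)\}$:
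\begin{enumerate}[(a)]
\item $\beta^m\neq\lambda^n$ for all eigenvalues $\beta$ of $B$ and $\lambda$ of $A$;
\item $A$ is totally irreducible, $AB=BA$, and $B^m\neq A^n$.
\end{enumerate}
Then $B^n\mu\to\Leb$ as $n\to\infty$.
\end{theorem}

\begin{remark}
It follows that a measure invariant under both $A$ and $B$ is Lebesgue measure as soon as almost all of its $A$-ergodic components are non-degenerate. In case (b) this consequence is the known rigidity theorem of \cite{KS,EL}.
\end{remark}

The second application is a pointwise theorem of Host type in which there is only one base.

\begin{theorem}\label{normal}
Let $A=bI$, let $\mu$ be non-degenerate, and let $t\in\R^d\setminus\Q^d$ and $c\in\R$. Then $tx+c$ is normal to base $b$ for $\mu$-almost every $x\in[0,1)^d$.
\end{theorem}

For Bernoulli measures this is due to Dayan, Ganguly and Weiss \cite{DGW}. When $d=1$, Theorem~\ref{normal} applies to every ergodic measure of positive entropy.

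\section{Preliminaries}\label{prelims}

Throughout \S\ref{prelims} and \S\ref{proof}, $\mu$ is a fixed non-degenerate measure. No eigenvalue of $A$ is then a root of unity, since a relation $\xi A^p=\xi$ would give a constant process. Norms are Euclidean.

For a non-singular integer matrix $C$, let $P_C$ be the projection onto the sum of the generalised eigenspaces with eigenvalues of modulus greater than $1$, along the remaining ones. It is a real matrix, and it is a polynomial in $C$ with algebraic coefficients. We have $P_{C^p}=P_C$ for $p\in\N$, and $MC'=CM$ implies $MP_{C'}=P_CM$. Put $P=P_A$. Fix $\theta<1$ exceeding $1/|\lambda|$ for every eigenvalue $\lambda$ of $A$ with $|\lambda|>1$, so that $\|A^{-n}P\|=O(\theta^n)$ for $n\geq0$.

\begin{lemma}\label{kronecker}
If no eigenvalue of $C$ is a root of unity, then $P_C$ annihilates no non-zero rational column or row.
\end{lemma}

\begin{proof}
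The rational columns annihilated by $P_C$ form a $C$-invariant space. On it, the characteristic polynomial of $C$ is monic and integral, with all roots non-zero and of modulus at most $1$. By Kronecker's theorem such roots are roots of unity, so the space is zero. For rows, transpose.
\end{proof}

\subsection{Digits and slices}

Let $\Omega$ be the space of sequences $(x_j)_{j\in\Z}$ in $[0,1)^d$ with $x_{j+1}\equiv Ax_j \bmod \Z^d$, and let $T$ be the left shift. Let $\bP$ be the natural extension of $\mu$, that is, the $T$-invariant probability under which $x_0$ has law $\mu$. It is ergodic. Unmarked integrals are with respect to $\bP$, and sets and $\sigma$-algebras are taken modulo null sets.

The \emph{digits} $a_j=Ax_{j-1}-x_j$ lie in a finite subset of $\Z^d$. For $n\geq0$ put
\[
X_n=A^nx_0-x_n=\sum_{j=1}^nA^{n-j}a_j\in\Z^d .
\]
Then
\begin{equation}\label{cocycle}
X_{m+n}=A^nX_m+X_n\circ T^m .
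\end{equation}
Let $\cA_j$ be the $\sigma$-algebra generated by $(I-P)x_j$ and the digits $a_i$ with $i\leq j$. Then $\cA_{j+1}=T^{-1}\cA_j=\cA_j\vee\sigma(a_{j+1})$. Conditioning on $\cA_0$ confines $x_0$ to a slice parallel to the expanding subspace. Let $\cT=\bigcap_j\cA_j$, which is $T$-invariant.

We write $H$ for Shannon entropy and $I(Z;\cB)=H(Z)-H(Z\mid\cB)$ for mutual information. Given $\Omega'\in\cT$ of positive measure, $\bP'$, $H'$ and $I'$ refer to $\bP$ conditioned on $\Omega'$. We use Fano's inequality in the following form. Let $Q$ be a finite partition whose boundaries are null for the law of a random variable $Y$. If $Y$ lies within $\delta$ of a $\cB$-measurable variable, then
\begin{equation}\label{fano}
H(Q(Y)\mid\cB)=o(1)\qquad\text{as }\delta\to0,
\end{equation}
at a rate depending only on $Q$ and the law of $Y$.

The next lemma expresses the familiar fact that the expanding directions carry all of the entropy (compare \cite{LY}). We include a proof.

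\begin{lemma}\label{independence}
Let $Z$ be a finite-valued random variable on $\Omega$, put $Z_j=Z\circ T^j$, and let $\Omega'\in\cT$ have positive measure. Then
\[
I'(Z_0,\dots,Z_n;\cA_0)=o(n).
\]
\end{lemma}

\begin{proof}
Let $h$ be the entropy of $T$. We first show that $H(a_1\mid\cA_0)\geq h$.

Split $x_j$ into expanding, neutral and contracting components, according as the eigenvalues have modulus greater than, equal to or less than $1$. The expanding component of $x_0$ is $\sum_{j\geq1}A^{-j}Pa_j$. Its contracting component is likewise a convergent series in the digits $a_j$, $j\leq0$. So, if $z_j$ is the neutral component of $x_j$, the process $(a_j,z_j)$ generates the full $\sigma$-algebra, and $\cA_0$ is generated by $z_0$ and $a_{\leq0}=(a_j)_{j\leq0}$.

Let $\gamma_n$ be $z_0$ rounded to precision $n^{-d}$, so that $H(\gamma_n)=O(\log n)$. For $0\leq j\leq n$, the norm of $A^j$ on the neutral subspace is $O(n^{d-1})$. Hence $\gamma_n,a_1,\dots,a_j$ determine $z_j$ to within $O(1/n)$. Let $Q$ be a finite partition of the neutral subspace with null boundaries. By \eqref{fano},
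\begin{equation}\label{neutral}
H(Q(z_j)\mid\gamma_n,a_1,\dots,a_j)=o(1)\qquad\text{uniformly for }0\leq j\leq n .
\end{equation}
So the process $(a_j,Q(z_j))$ has the same entropy as $(a_j)$. Letting $Q$ run through a refining sequence that generates the Borel sets, we find that $(a_j)$ has entropy $h$. Using \eqref{neutral} again,
\begin{align*}
nh=H(a_1,\dots,a_n\mid a_{\leq0})&\leq H(\gamma_n)+\sum_{j=0}^{n-1}H(a_{j+1}\mid a_{\leq j},\gamma_n)\\
&\leq nH(a_1\mid a_{\leq0},Q(z_0))+o(n).
\end{align*}
Divide by $n$, let $n\to\infty$, and then refine $Q$. This gives $H(a_1\mid\cA_0)\geq h$.

Now the block $(Z_j,a_j)_{1\leq j\leq n}$ has entropy at most $nh+o(n)$. Its entropy given $\cA_0$ is at least $\sum_{j=1}^nH(a_j\mid\cA_{j-1})\geq nh$. Therefore $I(Z_0,\dots,Z_n;\cA_0)=o(n)$. Since $\Omega'\in\cA_0$, the chain rule gives $\bP(\Omega')\,I'(\,\cdot\,;\cA_0)\leq I(\,\cdot\,;\cA_0)$, and the lemma follows.
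\end{proof}

We now bring in non-degeneracy. The uniformity in $\xi$ in part (b) will be essential.

\begin{lemma}\label{growth}
Let $p\in\N$ and let $\Omega'\in\cT$ be a $T^p$-invariant set of positive measure.
\begin{enumerate}[(a)]
\item For $\xi\in\Z^d\setminus\{0\}$, the function $\one_{\Omega'}e(\xi x_0)$ is not $\cT$-measurable.
\item There are $\kappa,\kappa'>0$ such that $H'(\xi X_{p\ell})\geq\kappa\ell-\kappa'$ for all $\ell\in\N$ and all $\xi\in\Z^d\setminus\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The law of $x_0$ under $\bP'$ is $A^p$-invariant and absolutely continuous with respect to $\mu$. It is therefore a convex combination of the finitely many ergodic components of $\mu$ under $A^p$. So for $\xi\neq0$ the process $(\xi x_{pn}\bmod1)_n$ has positive entropy under $\bP'$. By Lemma~\ref{independence}, there is a partition $Q$ of $\T$ into arcs with null endpoints such that
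\begin{equation}\label{positive}
\liminf_{\ell\to\infty}\frac1\ell H'\bigl(Q(\xi x_0),Q(\xi x_p),\dots,Q(\xi x_{p\ell})\bigm|\cA_0\bigr)>0 .
\end{equation}
If (a) failed, every $\xi x_{pn}\bmod 1$ would be $\cA_0$-measurable on $\Omega'$, contradicting \eqref{positive}.

For (b), let $W\subset\Q^d$ be an $A^p$-invariant space of rows, and put
\[
f_W(\ell)=H'\bigl((\zeta X_{p\ell})_{\zeta\in W}\bigr).
\]
By \eqref{cocycle} this is subadditive in $\ell$. Hence $h_W=\lim_\ell f_W(\ell)/\ell$ exists and $f_W(\ell)\geq\ell h_W$. Clearly $h_{W+W'}\leq h_W+h_{W'}$.

We claim that $h_W>0$ when $W\neq0$. Take a non-zero integer row $\xi\in W$. For $0\leq n\leq\ell$ we have, modulo $1$,
\[
\xi x_{pn}\equiv\xi A^{pn}(I-P)x_0+\xi A^{p(n-\ell)}PX_{p\ell}+\xi A^{p(n-\ell)}Px_{p\ell}.
\]
The first term is $\cA_0$-measurable. The second is determined by $(\zeta X_{p\ell})_{\zeta\in W}$, because $P$ is a polynomial in $A^p$. The third is $O(\theta^{\ell-n})$. By \eqref{fano}, the conditional entropy in \eqref{positive} is at most $f_W(\ell)+o(\ell)$, which proves the claim.

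Let $W_\varepsilon$ be the sum of all $W$ with $h_W\leq\varepsilon$. It is a sum of at most $d$ of them, so $h_{W_\varepsilon}\leq d\varepsilon$. As $\varepsilon$ decreases to $0$ the spaces $W_\varepsilon$ decrease, so they stabilise. By the claim they stabilise at $0$. Thus there is $\varepsilon>0$ with $h_W>\varepsilon$ for every $W\neq0$.

Finally, given $\xi\neq0$, let $W$ be the span of the rows $\xi A^{pi}$, $0\leq i<d$. Applying \eqref{cocycle} to $X_{p\ell+pi}$ in two ways gives
\[
\xi A^{pi}X_{p\ell}=\xi X_{p\ell}\circ T^{pi}+\xi A^{p\ell}X_{pi}-\xi X_{pi}\circ T^{p\ell}.
\]
So $H'(\xi A^{pi}X_{p\ell})\leq H'(\xi X_{p\ell})+2H'(X_{pi})$. Summing over $i$, we obtain
\[
\varepsilon\ell\leq f_W(\ell)\leq dH'(\xi X_{p\ell})+O(1),
\]
where the implied constant is independent of $\xi$ and $\ell$.
\end{proof}

\subsection{Eigenfunctions along slices}

Let $\cU$ be the space of real rows $t$ with $tP=t$. We call $t\in\cU$ \emph{rational} if $t=vP$ for some $v\in\Q^d$. For $t\in\cU$ and $j\in\Z$ put
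\[
\psi_{j,t}=e(tA^{-j}x_j).
\]
Let $\cF_t$ be the space of $\phi\in L^\infty(\bP)$ such that
\begin{equation}\label{eigen}
\phi\,\overline{\psi_{j,t}}\ \text{ is $\cA_j$-measurable}
\end{equation}
for every $j\in\Z$. Informally, moving by a vector $w$ along a slice multiplies $\phi$ by $e(tw)$. For $i\leq j$ we have
\[
tA^{-i}x_i-tA^{-j}x_j=\sum_{i<l\leq j}tA^{-l}a_l ,
\]
so \eqref{eigen} for one index implies \eqref{eigen} for all larger indices.

\begin{lemma}\label{basic}
\begin{enumerate}[(a)]
\item $\cF_0=L^\infty(\cT)$. If $\phi\in\cF_t$ and $\phi'\in\cF_{t'}$ then $\phi\overline{\phi'}\in\cF_{t-t'}$. The map $\phi\mapsto\phi\circ T$ is a bijection from $\cF_t$ to $\cF_{tA}$.
\item For $\xi\in\Z^d$ we have $e(\xi x_0)\in\cF_{\xi P}$.
\item If $t_n\to t$ and $\phi_n\in\cF_{t_n}$ with $|\phi_n|\leq1$, then every weak limit point of $(\phi_n)$ in $L^2(\bP)$ lies in $\cF_t$.
\end{enumerate}
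\end{lemma}

\begin{proof}
Part (a) follows from the definition and the identity $\psi_{j,t}\circ T=\psi_{j+1,tA}$. For (b), note that for $j\leq0$,
\[
e(\xi x_0)=e(\xi A^{-j}x_j)=\psi_{j,\xi P}\cdot e(\xi A^{-j}(I-P)x_j).
\]
For (c), fix $j$. Then $\psi_{j,t_n}\to\psi_{j,t}$ uniformly, and $L^2(\cA_j)$ is weakly closed.
\end{proof}

If $\phi\in\cF_t$ then $|\phi|$ is $\cT$-measurable, so $\phi/|\phi|$, extended by zero, also lies in $\cF_t$. By patching together countably many such functions we obtain a set $\Omega_t\in\cT$ and a function $\phi_t\in\cF_t$ such that $|\phi_t|=\one_{\Omega_t}$ and every element of $\cF_t$ vanishes off $\Omega_t$. Define
\[
\alpha_t=|\E(\phi_t\mid\cT)|,
\]
a $\cT$-measurable function with values in $[0,1]$. Any $\phi\in\cF_t$ is the product of $\phi_t$ and the $\cT$-measurable function $\phi\overline{\phi_t}$, so
\begin{equation}\label{modulus}
|\E(\phi\mid\cT)|=|\phi|\,\alpha_t .
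\end{equation}
Together with Lemma~\ref{basic}, this gives
\begin{equation}\label{alpha}
\alpha_{tA}=\alpha_t\circ T\qquad\text{and}\qquad|\hmu(\xi)|\leq\int\alpha_{\xi P}.
\end{equation}

The sets $\Omega_t$ need not be invariant. The next lemma lets us replace them by a set that is invariant under a power of $T$.

\begin{lemma}\label{recurrence}
Let $(S_t)_{t\in\cU}$ be sets in $\cT$ satisfying $S_t\cap S_{t'}\subset S_{t-t'}$ and $S_{tA}=T^{-1}S_t$. Suppose that $t\neq0$ and $\bP(S_t)>0$. Then there are $k,p\in\N$, a finitely generated group $G\subset\cU$ with $kt\in G$ and $GA^p\subset G$, and a $T^p$-invariant set $\Omega'\in\cT$ of positive measure which lies in $S_g$ for every $g\in G$.
\end{lemma}

\begin{proof}
For a countable group $G\subset\cU$ put $S_G=\bigcap_{g\in G}S_g$. Then $S_{\Z t}=S_t$ and $S_{G+G'}=S_G\cap S_{G'}$. Consider the finitely generated subgroups $G_1$ of the finite-dimensional $\Q$-space $t\Q[A]$ that contain $t$ and satisfy $\bP(S_{G_1})>0$. Choose one of maximal rank. By Poincar\'e recurrence there is $p\in\N$ for which
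\[
S_{G_1+G_1A^p}=S_{G_1}\cap T^{-p}S_{G_1}
\]
has positive measure. By maximality, $\Q G_1$ is $A^p$-invariant. The group $G_2=\sum_{0\leq i<d}G_1A^{pi}$ is finitely generated and lies in $\Q G_1$, and $G_2A^p\subset G_2$ by the Cayley--Hamilton theorem. Choose $k$ with $G=kG_2\subset G_1$ and let $\Omega'=S_G$. Then $S_{G_1}\subset\Omega'\subset S_{GA^p}=T^{-p}\Omega'$. Since $T$ preserves $\bP$, the last inclusion is an equality.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

\subsection{Outline of the strategy}\label{outline}

Given a sequence of frequencies with large coefficients, we rescale their expanding parts by powers of $A$ so that they converge to some $t\neq0$. We show that $t$ must be rational, and that subtracting this leading term splits off a factor $\alpha_t$. These factors are smaller than $1$ in a uniform sense, so the subtraction can be repeated only boundedly often before nothing is left.

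Weak limits of characters are a classical tool in the harmonic analysis of measures \cite{HMP}. The use of a tail $\sigma$-algebra to factorise Fourier coefficients goes back to Lyons \cite{Lyons}, who treated exact measures, and the study of Fourier transforms conditioned on past digits follows Hochman \cite{HochmanHost}. Step~2 below is Pisot's argument for integer recurrences. The comparison of successive rational approximations in Step~3 is modelled on arguments for self-similar sets in \cite{Hochman14} and \cite{Rapaport}.

\subsection{Eigenvalues are rational}

\begin{proposition}\label{rational}
If $\cF_t\neq\{0\}$ then $t$ is rational.
\end{proposition}

\begin{proof}
We may assume $t\neq0$. By Lemma~\ref{basic}(a), we can apply Lemma~\ref{recurrence} to the sets $\Omega_t$. This gives $k$, $p$, $G$ and $\Omega'$. Let $t_1,\dots,t_m$ be a $\Z$-basis of $G$ and let $\Theta$ be the $m\times d$ matrix with these rows. Since $kt\in G$, it suffices to find a rational matrix $M$ with $\Theta=MP$.

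There is an integer matrix $C$ with $\Theta A^p=C\Theta$. If $\chi$ is the characteristic polynomial of $A^p$ then $\chi(C)\Theta=0$. The rows of $\Theta$ are independent over $\Z$, so $\chi(C)=0$. Thus every eigenvalue of $C$ is an eigenvalue of $A^p$. In particular, Lemma~\ref{kronecker} applies to $C$, and $\|C^{-n}P_C\|=O(\theta^n)$. Also $P_C\Theta=\Theta P=\Theta$.

On $\Omega'$ the functions $\phi_{t_i}$ have modulus $1$. Define $y:\Omega'\to[0,1)^m$ by $\phi_{t_i}=e(y^{(i)})$, set $y=0$ off $\Omega'$, and write $y_n=y\circ T^{pn}$. We have $\phi_{t_i}\circ T^{pn}\in\cF_{t_iA^{pn}}$, so \eqref{eigen} with $j=0$ shows that
\begin{equation}\label{phase}
y_n-C^n\Theta x_0\bmod\Z^m\quad\text{is $\cA_0$-measurable on $\Omega'$, for each }n\geq0 .
\end{equation}
Choose $\varepsilon>0$ with $\varepsilon(1+\|A^p\|+\|C\|)<1$. Partition $[0,1)^{d+m}$ into finitely many cells of diameter less than $\varepsilon$, and let $Z$ be the cell containing $(x_0,y)$.

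Let $K\in\N$ be a large constant, to be chosen in Step~3. The constants implied by $O(\cdot)$ will not depend on $K$ or $\ell$.

\medskip
\noindent\emph{Step 1: a free block followed by a prescribed block.}
For $\ell\in\N$ put
\[
\mathbf a=(a_1,\dots,a_{p\ell}),\qquad\mathbf Z=(Z\circ T^{pn})_{\ell\leq n\leq(K+1)\ell},\qquad\cG=\cA_0\vee\sigma(\mathbf Z).
\]
Since $\cA_0\vee\sigma(\mathbf a)=\cA_{p\ell}$, we have
\begin{equation}\label{free}
I'(\mathbf a;\cG)=I'(\mathbf a;\cA_0)+I'(\mathbf a;\mathbf Z\mid\cA_0)\leq I'(\mathbf a;\cA_0)+I'(\mathbf Z;\cA_{p\ell})=o(\ell)
\end{equation}
for fixed $K$. The last step uses Lemma~\ref{independence} and the $T^p$-invariance of $\bP'$.

Let $\omega$ and $\tilde\omega$ each have law $\bP'$ and be conditionally independent and identically distributed given $\cG$. A tilde denotes evaluation at $\tilde\omega$. Put
\[
X=\tilde X_{p\ell}-X_{p\ell}\in\Z^d .
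\]
We claim that, for all large $\ell$, the values that $X$ takes with positive probability span $\Q^d$. If they do not, then $\xi X=0$ almost surely for some $\xi\in\Z^d\setminus\{0\}$. This means that $\xi X_{p\ell}$ is $\cG$-measurable on $\Omega'$. It is also a function of $\mathbf a$, so $H'(\xi X_{p\ell})\leq I'(\mathbf a;\cG)$. By \eqref{free} and Lemma~\ref{growth}(b), this is impossible once $\ell$ is large.

\medskip
\noindent\emph{Step 2: both points hit a thin rectangle.}
Put
\[
w=\tilde x_0-x_0,\qquad\delta_n=\tilde x_{pn}-x_{pn},\qquad\delta^*_n=\tilde y_n-y_n .
\]
Almost surely $\delta_n\equiv A^{pn}w$ and, by \eqref{phase}, $\delta^*_n\equiv C^n\Theta w$ modulo integer vectors. So $\delta_{n+1}-A^p\delta_n$ and $\delta_{n+1}^*-C\delta^*_n$ are integer vectors. The two points have the same value of $\mathbf Z$. Hence for $\ell\leq n<(K+1)\ell$ these integer vectors have norm less than $1$, and they vanish. It follows that
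\[
P\delta_\ell=A^{-pK\ell}P\delta_{(K+1)\ell}=O(\theta^{K\ell}),\qquad
P_C\delta^*_\ell=C^{-K\ell}P_C\delta^*_{(K+1)\ell}=O(\theta^{K\ell}).
\]
Now $X=A^{p\ell}w-\delta_\ell$, and $Y=C^\ell\Theta w-\delta^*_\ell$ is also an integer vector. Using $P_CC^\ell\Theta=\Theta A^{p\ell}$ and $\Theta=\Theta P$, we obtain, almost surely,
\begin{equation}\label{approx}
\|X\|+\|Y\|\leq \exp(O(\ell)),\qquad P_CY-\Theta X=\Theta P\delta_\ell-P_C\delta^*_\ell=O(\theta^{K\ell}).
\end{equation}

\medskip
\noindent\emph{Step 3: the approximations stabilise.}
By Steps 1 and 2, for every large $\ell$ there are $d$ integer solutions $(X,Y)$ of \eqref{approx} whose $X$-parts are linearly independent. Arrange them as the columns of matrices $\mathbf X$ and $\mathbf Y$, and put $M_\ell=\mathbf Y\mathbf X^{-1}$. By Cramer's rule, $M_\ell$ is a rational matrix whose numerators and common denominator are at most $\exp(O(\ell))$ in modulus, and
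\begin{equation}\label{Ml}
\|P_CM_\ell-\Theta\|\leq\theta^{K\ell}\exp(O(\ell)).
\end{equation}
Recall Liouville's inequality: a non-zero integer combination of fixed algebraic numbers, with coefficients at most $N\geq2$ in modulus, has modulus at least $N^{-O(1)}$. The entries of $P_C$ are algebraic. So $P_C(M_{\ell+1}-M_\ell)$ is either zero or of norm at least $\exp(-O(\ell))$.

Choose $K$ so large that the right-hand side of \eqref{Ml} tends to zero and excludes the second alternative for large $\ell$. Then $P_CM_\ell$ is eventually constant, and its value is $\Theta$. Thus $P_CM=\Theta$ for a rational matrix $M$. Now
\[
P_C(MA^p-CM)=\Theta A^p-C\Theta=0,
\]
so $MA^p=CM$ by Lemma~\ref{kronecker}. Therefore $\Theta=P_CM=MP$, as required.
\end{proof}

\subsection{Splitting off the leading term}

\begin{lemma}\label{split}
If $t_n\to t$ in $\cU$, then there are functions $\varepsilon_n\geq0$ with $\int\varepsilon_n\to0$ and
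\[
\alpha_{t_n}\leq\alpha_t\,\alpha_{t_n-t}+\varepsilon_n .
\]
\end{lemma}

\begin{proof}
Let $\rho_n=\phi_{t_n}\overline{\phi_t}\in\cF_{t_n-t}$. Then $\phi_{t_n}=\rho_n\E(\phi_t\mid\cT)+f_n$, where
\[
f_n=\one_{\Omega\setminus\Omega_t}\phi_{t_n}+\rho_n\bigl(\phi_t-\E(\phi_t\mid\cT)\bigr).
\]
By \eqref{modulus}, the inequality holds with $\varepsilon_n=|\E(f_n\mid\cT)|$. Choose $\cT$-measurable functions $g_n$ of modulus $1$ with $\int\varepsilon_n=\int g_nf_n$.

By Lemma~\ref{basic}(c), each weak limit point of $g_n\one_{\Omega\setminus\Omega_t}\phi_{t_n}$ lies in $\cF_t$. It also vanishes on $\Omega_t$, so it is zero. Similarly, each weak limit point of $g_n\rho_n$ lies in $\cF_0=L^\infty(\cT)$, so its product with $\phi_t-\E(\phi_t\mid\cT)$ has integral zero. By weak compactness, $\int g_nf_n\to0$.
\end{proof}

Let $\cK=\{t\in\cU:1\leq\|t\|\leq\|A\|\}$. For non-zero $t\in\cU$, the norm $\|tA^j\|$ tends to $0$ as $j\to-\infty$ and to $\infty$ as $j\to\infty$. Hence $t\in\cK A^j$ for some $j\in\Z$.

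\begin{lemma}\label{contraction}
We have $\sup_{t\in\cK}\int\alpha_t^{\,r}\to0$ as $r\to\infty$.
\end{lemma}

\begin{proof}
Let $S_t=\{\alpha_t=1\}$. We first show that $\bP(S_t)=0$ for $t\neq0$. On $S_t$ we have $\phi_t=\E(\phi_t\mid\cT)$. So on $S_t\cap S_{t'}$ the function $\phi_t\overline{\phi_{t'}}$ is $\cT$-measurable and has modulus $1$. By \eqref{modulus}, $S_t\cap S_{t'}\subset S_{t-t'}$. Also $S_{tA}=T^{-1}S_t$ by \eqref{alpha}.

Suppose that $t\neq0$ and $\bP(S_t)>0$, and apply Lemma~\ref{recurrence} to these sets. By Proposition~\ref{rational}, $t$ is rational, so the group $G$ contains $\xi P$ for some $\xi\in\Z^d\setminus\{0\}$. By \eqref{modulus}, $|\E(e(\xi x_0)\mid\cT)|=1$ on $\Omega'$. Thus $\one_{\Omega'}e(\xi x_0)$ is $\cT$-measurable, contrary to Lemma~\ref{growth}(a).

The functions $t\mapsto\int\alpha_t^{\,r}$ therefore decrease pointwise to zero on the compact set $\cK$. They are upper semicontinuous, since Lemma~\ref{split} gives $\alpha_{t_n}\leq\alpha_t+\varepsilon_n$. By Dini's theorem the convergence is uniform.
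\end{proof}

\subsection{Completing the proof}

Fix $\eta>0$. By Lemma~\ref{contraction}, choose $r\in\N$ such that $\int\alpha_t^{\,r}\leq\eta/2$ for all $t\in\cK$. Let $(\xi_n)$ be any sequence with $|\hmu(\xi_n)|\geq\eta$. We claim that, along a subsequence,
\begin{equation}\label{claim}
\xi_n=v_1A^{j_1(n)}+\dots+v_sA^{j_s(n)},
\end{equation}
where $s<r$ and $v_1,\dots,v_s\in\Q^d$ do not depend on $n$.

Suppose that, after passing to a subsequence, we have found $v_1,\dots,v_s\in\Q^d$ with $v_iP\in\cK$, and integers $j_i(n)$, such that
\begin{equation}\label{induction}
\liminf_{n\to\infty}\int\alpha_{\tau_n}\prod_{i=1}^s\alpha_{v_iP}\circ T^{j_i(n)}\geq\eta,
\qquad\text{where }\tau_n=\Bigl(\xi_n-\sum_{i=1}^sv_iA^{j_i(n)}\Bigr)P .
\end{equation}
For $s=0$ this holds by \eqref{alpha}. It cannot hold for $s=r$, because H\"older's inequality then bounds the integral by $\eta/2$.

If $\tau_n=0$ for infinitely many $n$, then \eqref{claim} follows from Lemma~\ref{kronecker}. Otherwise, for large $n$, write $\tau_n=t_nA^{j(n)}$ with $t_n\in\cK$, and pass to a subsequence along which $t_n\to t\in\cK$. Composing the inequality of Lemma~\ref{split} with $T^{j(n)}$ gives
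\[
\alpha_{\tau_n}\leq\bigl(\alpha_t\circ T^{j(n)}\bigr)\,\alpha_{\tau_n-tA^{j(n)}}+\varepsilon_n\circ T^{j(n)} .
\]
By \eqref{induction}, $\alpha_t$ is not identically zero. So Proposition~\ref{rational} gives $t=v_{s+1}P$ with $v_{s+1}\in\Q^d$. Taking $j_{s+1}(n)=j(n)$, we obtain \eqref{induction} with $s+1$ in place of $s$. The procedure must stop at some $s<r$, which proves the claim.

Finally, let $V_1\subset V_2\subset\cdots$ be finite sets with union $\Q^d$. If $\{\xi:|\hmu(\xi)|\geq\eta\}$ were not sparse, then for each $n$ it would contain some $\xi_n$ having no representation \eqref{sparse} with $V=V_n$. This contradicts the claim, and Theorem~\ref{main} is proved. \qed

\section{Proofs of Theorems~\ref{special}, \ref{powers} and \ref{normal}}\label{deductions}

\subsection{Proof of Theorem~\ref{special}}

We need a converse to Theorem~\ref{main}. It uses the standard coding by homoclinic points (see \cite{LS}).

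\begin{proposition}\label{converse}
Let $A$ be hyperbolic and let $\Xi$ be sparse. There is a non-degenerate measure $\mu$ with $\hmu\geq0$ on $\Z^d$ and $\hmu\geq1/2$ on $\Xi$.
\end{proposition}

\begin{proof}
Let $V$ and $r$ be as in \eqref{sparse}, and choose $k\in\N$ with $kV\subset\Z^d$. Let $0<\delta\leq1/2$. Let $(u_j)_{j\in\Z}$ be independent random vectors, each equal to $0$ with probability $1-\delta$ and otherwise uniform on the standard basis vectors and their negatives. By hyperbolicity the series
\[
F=\sum_{j\geq1}A^{-j}Pu_j-\sum_{j\leq0}A^{-j}(I-P)u_j
\]
converges absolutely, and $\E\|F\|=O(\delta)$. If $\sigma$ is the shift, then $AF-F\circ\sigma=u_1\in\Z^d$. So the law $\mu$ of $kF\bmod\Z^d$ is $A$-invariant and is a factor of a Bernoulli shift. In particular it is ergodic under every power of $A$.

For $\xi\in\Z^d\setminus\{0\}$, the rows $k\xi PA^{-j}$ are non-zero by Lemma~\ref{kronecker}, and they tend to zero as $j\to\infty$. So one of the independent summands of $k\xi F$ is non-constant modulo $1$, and hence so is $k\xi F$. Non-trivial factors of Bernoulli shifts have positive entropy, so $\mu$ is non-degenerate.

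The characteristic function of $u_j$ is non-negative because $\delta\leq1/2$. Hence $\hmu\geq0$. Now let $\xi\in\Xi$ be written as in \eqref{sparse}. Since $\hmu(\xi A)=\hmu(\xi)$, we may assume that all $j_i\geq0$. Then $k\xi F\equiv\sum_ikv_iF\circ\sigma^{j_i}$ modulo $1$, and so
\[
|1-\hmu(\xi)|\leq2\pi rk\max_{v\in V}\|v\|\cdot\E\|F\| .
\]
This is at most $1/2$ when $\delta$ is small.
\end{proof}

By Weyl's criterion, the three convergence statements in Theorem~\ref{special} say respectively that
\[
\hmu(\xi B_n),\qquad\frac1N\sum_{n\leq N}\hmu(\xi B_n),\qquad\frac1{N^2}\sum_{m,n\leq N}\hmu\bigl(\xi(B_n-B_m)\bigr)
\]
tend to zero for every $\xi\neq0$. By Theorem~\ref{main}, for each $\eta>0$ we have $|\hmu|<\eta$ outside a sparse set. So the stated conditions are sufficient. If one of them fails for some $\xi$ and $\Xi$, then the corresponding quantity does not tend to zero for the measure given by Proposition~\ref{converse}. \qed

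\subsection{Proof of Theorem~\ref{powers}}

We use the following theorem of Laurent \cite{Laurent}; see also \cite[Theorem~1]{SS}.

\begin{theorem}[Laurent]\label{laurent}
Let $f_1,\dots,f_k$ be polynomials in $m$ variables with algebraic coefficients, and let $\chi_1,\dots,\chi_k:\Z^m\to\overline{\Q}^{\times}$ be homomorphisms. Suppose that $\chi_1(z)=\dots=\chi_k(z)$ only for $z=0$. Then there are only finitely many $z\in\Z^m$ for which $\sum_if_i(z)\chi_i(z)$ vanishes while no proper non-empty subsum does.
\end{theorem}

Suppose that $\hmu(\xi B^n)\not\to0$ for some $\xi\neq0$. By restricting $n$ to a residue class, and replacing $B$ by a power and $\xi$ by some $\xi B^i$, we may assume that no ratio of distinct eigenvalues of $B$ is a root of unity. By Theorem~\ref{main}, there are fixed $v_1,\dots,v_s\in\Q^d$ such that
\[
\xi B^n=v_1A^{j_1}+\dots+v_sA^{j_s}
\]
has a solution $(j_1,\dots,j_s)$ for infinitely many $n$.

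Multiply on the right by an algebraic column $u$ with $\xi u\neq0$. In case (a) any such column will do. In case (b) take an eigenvector of $A$, with eigenvalue $\lambda$. It is also an eigenvector of $B$, with eigenvalue $\beta$ say. By irreducibility no non-zero rational row annihilates $u$. So $\xi u\neq0$, and a relation $\beta^m=\lambda^n$ would imply $B^m=A^n$. In both cases we obtain
\[
\sum_\beta f_\beta(n)\beta^n-\sum_{i=1}^s\sum_\lambda f_{i,\lambda}(j_i)\lambda^{j_i}=0,
\]
where the $f$'s are polynomials, some $f_\beta$ is non-zero, and each $\beta$ that occurs is multiplicatively independent of each $\lambda$ that occurs.

Fix $\beta$ with $f_\beta\neq0$. For large $n$ the term $f_\beta(n)\beta^n$ is non-zero, so it belongs to a minimal vanishing subsum with at least two terms. The same subsum arises for infinitely many $n$. Regard it as an equation in $n$ and those $j_i$ that appear in it. If all its exponentials agree at some integer point, then $\beta^n=\lambda^{j_i}$ forces $n=j_i=0$ for each $j_i$ that appears, and $\beta^n=(\beta')^n$ with $\beta'\neq\beta$ forces $n=0$. So they agree only at the origin, and Theorem~\ref{laurent} gives a contradiction. \qed

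\subsection{Proof of Theorem~\ref{normal}}

Here $P=I$. By Weyl's criterion, after replacing $(t,c)$ by a non-zero integer multiple, it suffices to show that $\frac1N\sum_{n\leq N}f_n\to0$ almost surely, where $f_n=e(b^n(tx_0+c))$.

For $q\in\N$ put $g_q=\E(\psi_{-q,t}\mid\cA_{-q})$. The function $\psi_{-q,t}\overline{g_q}$ satisfies \eqref{eigen} for all $j\geq-q$. So its weak limit points as $q\to\infty$ lie in $\cF_t$, which is $\{0\}$ by Proposition~\ref{rational}. Hence
\[
\int|g_q|^2=\int\psi_{-q,t}\overline{g_q}\longrightarrow0 .
\]

We conclude with the martingale argument of \cite{HS,HochmanHost}. For $n\geq q$ we have
\[
b^nx_0=b^q(X_{n-q}+x_{n-q})=b^{-q}(X_{n+q}+x_{n+q}),
\]
and therefore
\[
|\E(f_n\mid\cA_{n-q})|=|g_q|\circ T^n,\qquad|f_n-\E(f_n\mid\cA_{n+q})|=O(b^{-q}).
\]
Along each residue class modulo $2q$, the functions $\E(f_n\mid\cA_{n+q})-\E(f_n\mid\cA_{n-q})$ are bounded martingale differences, so their averages tend to zero almost surely. The ergodic theorem now gives
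\[
\limsup_{N\to\infty}\Bigl|\frac1N\sum_{n\leq N}f_n\Bigr|\leq\int|g_q|+O(b^{-q})
\]
almost surely. Letting $q\to\infty$ completes the proof. \qed

\section{Further remarks}\label{remarks}

We close with examples showing the role of the hypotheses, and with the limits of the method.

\subsection{Entropy: why powers of $A$ appear}

Positive entropy alone does not suffice for Theorem~\ref{main}, even when the characteristic polynomial of $A$ is irreducible. Let
\[
A=\begin{pmatrix}0&2\\1&0\end{pmatrix},
\]
so that $A^2=2I$, and let $\mu$ be the average of the Lebesgue measures on the two coordinate circles. Then $\mu$ is ergodic with positive entropy, and $\hmu(0,n)\geq1/2$ for all $n\in\Z$. However, each coordinate of a sparse set for $A$ is sparse for multiplication by $2$. By Remark~\ref{runs}, $\{0\}\times\Z$ is not sparse.

\subsection{Denominators: why $V$ is rational}

The multiplier $k$ in Theorem~\ref{circle} has no counterpart in the theorem of Blum and Epstein, but it is needed. For $b=2$, the integer $c_n=(4^n-1)/3$ has $2n-1$ runs, whereas $3c_n$ has one. By Proposition~\ref{converse}, some $\mu\in\mathcal M_2$ has $\hmu(c_n)\geq1/2$ for all $n$.

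\subsection{Independence: failing to commute is not enough}

Let $A,B\in\mathrm{SL}_2(\Z)$ be hyperbolic with the same trace. Since $A-A^{-1}$ is invertible, there are rational matrices $M$ and $M'$ with $M+M'=I$ and $MA+M'A^{-1}=B$. The sequences $A^n$, $A^{-n}$ and $B^n$ satisfy the same second-order recurrence, so
\[
B^n=MA^n+M'A^{-n}\qquad\text{for all }n .
\]
Thus each orbit $\{\xi B^n:n\in\N\}$ is sparse. The conclusion of Theorem~\ref{powers} therefore fails for some ergodic measure of positive entropy, whether or not $A$ and $B$ commute.

\subsection{Limits of the method}

The proof of Theorem~\ref{main} uses compactness and gives no explicit bound for $r$ or $V$. By Proposition~\ref{converse}, they cannot be chosen independently of $\mu$. We have proved the necessity of the conditions in Theorem~\ref{special} only for hyperbolic $A$. Finally, Theorem~\ref{special}(iii) concerns convergence in $L^2(\mu)$. We do not characterise the sequences for which $(B_nx)$ is equidistributed for $\mu$-almost every $x$.

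\begin{thebibliography}{99}

\bibitem{Algom} A.~Algom. A simultaneous version of Host's equidistribution theorem. \emph{Trans. Amer. Math. Soc.}, 373, 2020.

\bibitem{AJW} D.~Allen, T.~Jordan, and B.~Ward. Rectangular shrinking targets on self-similar carpets. arXiv preprint, October 2025.

\bibitem{BG} C.~Badea and S.~Grivaux. Around Furstenberg's times $p$, times $q$ conjecture: times $p$-invariant measures with some large Fourier coefficients. \emph{Discrete Anal.}, Paper No.~10, 2024.

\bibitem{BE} J.~R. Blum and B.~Epstein. On the Fourier--Stieltjes coefficients of Cantor-type distributions. \emph{Israel J. Math.}, 17, 1974.

\bibitem{DGW} Y.~Dayan, A.~Ganguly, and B.~Weiss. Random walks on tori and normal numbers in self-similar sets. \emph{Amer. J. Math.}, 146, 2024.

\bibitem{EL} M.~Einsiedler and E.~Lindenstrauss. Rigidity properties of $\Z^d$-actions on tori and solenoids. \emph{Electron. Res. Announc. Amer. Math. Soc.}, 9, 2003.

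\bibitem{Hochman14} M.~Hochman. On self-similar sets with overlaps and inverse theorems for entropy. \emph{Ann. of Math. (2)}, 180, 2014.

\bibitem{HochmanHost} M.~Hochman. A short proof of Host's equidistribution theorem. \emph{Israel J. Math.}, 251, 2022.

\bibitem{HS} M.~Hochman and P.~Shmerkin. Equidistribution from fractal measures. \emph{Invent. Math.}, 202, 2015.

\bibitem{Host95} B.~Host. Nombres normaux, entropie, translations. \emph{Israel J. Math.}, 91, 1995.

\bibitem{Host00} B.~Host. Some results of uniform distribution in the multidimensional torus. \emph{Ergodic Theory Dynam. Systems}, 20, 2000.

\bibitem{HMP} B.~Host, J.-F. M\'ela, and F.~Parreau. Analyse harmonique des mesures. \emph{Ast\'erisque}, 135--136, 1986.

\bibitem{JR} A.~Johnson and D.~J. Rudolph. Convergence under $\times_q$ of $\times_p$ invariant measures on the circle. \emph{Adv. Math.}, 115, 1995.

\bibitem{KS} A.~Katok and R.~J. Spatzier. Invariant measures for higher-rank hyperbolic abelian actions. \emph{Ergodic Theory Dynam. Systems}, 16, 1996.

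\bibitem{Laurent} M.~Laurent. \'Equations exponentielles-polyn\^omes et suites r\'ecurrentes lin\'eaires, II. \emph{J. Number Theory}, 31, 1989.

\bibitem{LY} F.~Ledrappier and L.-S. Young. The metric entropy of diffeomorphisms, I. \emph{Ann. of Math. (2)}, 122, 1985.

\bibitem{LS} D.~Lind and K.~Schmidt. Homoclinic points of algebraic $\Z^d$-actions. \emph{J. Amer. Math. Soc.}, 12, 1999.

\bibitem{LMP} E.~Lindenstrauss, D.~Meiri, and Y.~Peres. Entropy of convolutions on the circle. \emph{Ann. of Math. (2)}, 149, 1999.

\bibitem{Lyons} R.~Lyons. On measures simultaneously $2$- and $3$-invariant. \emph{Israel J. Math.}, 61, 1988.

\bibitem{Meiri} D.~Meiri. Entropy and uniform distribution of orbits in $\T^d$. \emph{Israel J. Math.}, 105, 1998.

\bibitem{MP} D.~Meiri and Y.~Peres. Bi-invariant sets and measures have integer Hausdorff dimension. \emph{Ergodic Theory Dynam. Systems}, 19, 1999.

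\bibitem{Rapaport} A.~Rapaport. Proof of the exact overlaps conjecture for systems with algebraic contractions. \emph{Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 55, 2022.

\bibitem{SS} H.~P. Schlickewei and W.~M. Schmidt. The number of solutions of polynomial-exponential equations. \emph{Compositio Math.}, 120, 2000.

\end{thebibliography}

\end{document}
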